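\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\BA}{\mathbf A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp asymptotics on trees]
{Schr\"odinger operator on homogeneous metric trees:
sharp asymptotics of the spectrum in gaps}
\author{Claude}
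\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BA_0$ be the Laplacian on a homogeneous rooted metric tree with
branching number $b$, and let $M$ count the eigenvalues of $\BA_0\pm gq$
that pass a point of a gap as the coupling constant grows from $0$ to $g$.
For symmetric power-like $q$, Sobolev and Solomyak found the leading term
of $\ln M$. We find the asymptotics of $M$ itself, for every decay
exponent, both signs and every point of the closed gap. It has the form
$b^{\fl{K(g)+o(1)}}$, where $K$ is explicit in terms of the first zero of an
Airy or a Bessel function. The result extends to non-symmetric potentials
and to regular potentials of subexponential decay. We also settle the
band-edge case excluded from their theorem on the counting function
without multiplicities.
\end{abstract}
\maketitle

\section{Introduction}

A decaying perturbation of an operator with band spectrum creates
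eigenvalues in the gaps, and their number grows with the coupling
constant. See \cite{Bir} for the abstract theory and \cite{Sob} for the
Hill operator. We consider this problem for the Laplacian $\BA_0$ on a
homogeneous rooted metric tree $\G$ with branching number $b$. Its
spectrum is formed by bands and by the eigenvalues $(\pi l)^2$ of infinite
multiplicity lying between them \cite{C1,SS}.

For a decaying $q\ge0$, let $M(\la;\BA_{\pm gq})$ be the number of
eigenvalues of $\BA_0\pm aq$ that pass the point $\la$ while $0<a<g$. If
$q$ is symmetric, that is, a function of the distance $|x|$ to the root,
the decomposition found in \cite{NS,C2} gives
\begin{equation}\label{sum}
M=M_0+(1-b^{-1})\sum_{k\ge1}b^kM_k,
\end{equation}
where $M_k$ is the counting function of a problem on the half-line
$(k,\infty)$. Sobolev and Solomyak \cite{SS} studied $M$ together with the
simpler sum $\widetilde M=\sum_{k\ge0}M_k$. For $q=(1+|x|)^{-2\gamma}$
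they found the asymptotics of $\widetilde M$
\cite[Theorems 5.1, 5.5, 5.8]{SS}, leaving out the case where $\gamma\le2$
and $\la$ is the band edge from which the eigenvalues emerge. For the true
counting function they obtained only the leading term of $\ln M$, at
interior points of a gap \cite[Theorem 9.4]{SS}. We know of no later
improvement of these formulae. The closest later work appears to be
\cite{EFK}, which has upper bounds for $M$ at the bottom of the spectrum
for symmetric $q$. For a related problem on asymptotically hyperbolic
manifolds, \cite{SW} gives the asymptotics of iterated logarithms of the
counting function.

Here we determine $M$ itself. For instance, let
$q=(1+|x|)^{-2\gamma}$, let $d>0$ be the distance from $\la$ to the end of
the gap that emits the eigenvalues, and put $r=(g/d)^{1/(2\gamma)}$. Then
\[
M=(1+o(1))\,b^{\fl{r-c_1r^{1/3}-c_2+O(r^{-1/3})}},\qquad g\to\infty,
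\]
with explicit $c_1,c_2$. We prove a corresponding formula for $d=0$, remove
the symmetry assumption, and allow other subexponential rates of decay.
For the number of eigenvalues in an interval, the potential may also
change sign. Finally, we treat $\widetilde M$ in the missing case, where
new asymptotics appear.

The factors $b^k$ make \eqref{sum} depend essentially on one number, the
last $k$ with $M_k\ne0$. An error of one in this number changes $M$ by the
factor $b$, so the task is to locate the transition with precision $o(1)$.
To do this we pass to the values of functions at the vertices, a device
that goes back to \cite{vB,Cat}, and compare the resulting Jacobi matrix
with an effective-mass equation. The role of the effective mass at a band
edge is well known from the work of Rofe-Beketov and its sequels, see
\cite{Sch,KT}. The main new step is a uniform comparison that also captures
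the next correction, a shift of the boundary by an explicit constant.

Sect.~\ref{s2} contains the definitions and a decoupling lemma, and
Sect.~\ref{s3} the results. The individual functions $M_k$ are studied in
Sect.~\ref{s4} and \ref{s5}. The proofs are completed in Sect.~\ref{s6}
and \ref{s7}.

\section{The operator on a homogeneous tree and its counting functions}
\label{s2}

\subsection{The tree and the Laplacian}
All edges of $\G$ have length one. One edge leaves the root $o$, and
$b\ge2$ edges leave every other vertex. The generation of an edge is the
distance from $o$ to its initial point, so there are $b^n$ edges of
generation $n$. An edge $e$ and all its descendants form a subtree $T_e$
isometric to $\G$. Let $\partial\G$ be the space of infinite rays $\omega$
starting at $o$. It carries the probability measure $d\omega$ for which the
rays through a given edge of generation $n$ have measure $b^{-n}$.

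For a bounded real $V$, the operator $\BA_V$ is defined by the form
$\int_\G(|f'|^2+V|f|^2)\,dx$ on the continuous functions $f\in H^1(\G)$
with $f(o)=0$. For symmetric $V$, let $A_V$ be the operator in
$L^2(\R_+,b^{\fl t}dt)$ with the form
$\int(|\varphi'|^2+V|\varphi|^2)b^{\fl t}dt$, $\varphi(0)=0$. Put
$V_k=V(k+\cdot)$ and
\[
S=\frac{b-1}{b+1},\qquad \theta=\arcsin S.
\]
We use the following facts \cite[Theorems 2.4, 3.2, 3.3]{SS}. For symmetric
$V$, the operator $\BA_V$ is unitarily equivalent to the orthogonal sum of
$A_V$ and of $b^k-b^{k-1}$ copies of $A_{V_k}$, $k\ge1$. The spectra of
$\BA_0$ and $A_0$ both consist of the bands
$[(\pi(l-1)+\theta)^2,(\pi l-\theta)^2]$ and the points $(\pi l)^2$,
$l\ge1$. Each of these points is a simple eigenvalue of $A_0$, with the
eigenfunction $b^{-\fl t}\sin\pi lt$.

\subsection{Counting functions}
Fix a sign $s=\pm1$ and a \emph{gap} $G$, that is, a component of the
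complement of the spectrum of $\BA_0$ in $\R$. Let $E$ be the left end of
$G$ if $s=1$, and the right end if $s=-1$. We omit the trivial case $s=1$,
$G=(-\infty,\theta^2)$. For $\la\in\overline G$ put $d=|\la-E|$, so that
$\la=E+sd$.

Let $V\ge0$ be bounded and tend to zero at infinity. For $\la\in G$ set
\[
M(V)=M(\la;\BA_{sV})=\sum_{0<a<1}\dim\ker(\BA_0+saV-\la).
\]
At the ends of $G$ we take the limit from within $G$. In the same way we
define $M_k=M(\la;A_{sV_k})$, and the functions $M(V;T_e)$, $M(V;e)$ of the
Dirichlet problems on $T_e$ and $e$. By $N(\la_1,\la_2;\BA_V)$ we denote
the number of eigenvalues of $\BA_V$ in $(\la_1,\la_2)$, with multiplicity.

Write $\ind$ for the maximal dimension of a subspace on which a quadratic
form is negative definite, and let $\CR=s(\la-\BA_0)^{-1}$, $\la\in G$. By
the Birman--Schwinger principle \cite[Proposition 1.5]{Bir}, $M(V)$ is the
number of eigenvalues of $V^{1/2}\CR V^{1/2}$ greater than one. Hence
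\begin{equation}\label{BS}
M(V)=\ind\bigl(\|V^{-1/2}f\|^2-(\CR f,f)\bigr),\qquad f\in V^{1/2}L^2,
\end{equation}
and similarly for $M_k$ and $M(V;T_e)$. Thus these functions are
non-decreasing in $V$ and non-increasing in $d$. On a single edge,
comparison with constant potentials gives, for bounded $\la$,
\begin{equation}\label{edge}
\begin{aligned}
&M(V;e)\le C&&(s=1),\\
&\pi^{-1}\inf_e\sqrt V-C\le M(V;e)\le\pi^{-1}\sup_e\sqrt V+C&&(s=-1).
\end{aligned}
\end{equation}

\subsection{Decoupling}
A \emph{section} is a finite set $\CC$ of edges such that every ray
contains exactly one of them. The edges preceding $\CC$ are called
\emph{inner}. For an inner edge $e$, let $j(e)\ge1$ be the least difference
of generations between $e$ and an edge of $\CC$ lying in $T_e$.

\begin{lem}\label{dec}
Let $B\ge1$ and $|V|\le Bb^{j(e)}$ on each inner edge $e$. If $V\ge0$, then
\[
M(V)=\sum_{e\in\CC}M(V;T_e)+O(\sqrt B\,\#\CC),
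\]
uniformly for bounded $\la\in\overline G$. The same relation holds for
$N(\la_1,\la_2;\BA_V)$, with $\la_1,\la_2\in G$ and $V$ of any sign.
\end{lem}

\begin{proof}
There are $(\#\CC-1)/(b-1)$ inner edges. Impose the Dirichlet condition at
their terminal vertices. The new unperturbed operator has no spectrum in
$G$, since the Dirichlet eigenvalues of an edge are $(\pi l)^2$. The
resolvents change by operators of rank at most $\#\CC$, so $M$ and $N$
change by $O(\#\CC)$. An inner edge contributes at most
$C\sqrt B\,b^{j(e)/2}$. If $j(e)=j$, then all $b^j$ descendants of $e$ of
order $j$ are inner or lie in $\CC$. Hence there are at most
$2b^{-j}\#\CC$ such edges. Sum over $j$, and pass to the limit at the ends
of $G$.
\end{proof}

\section{Main results}\label{s3}

The answers contain two constants determined by $E$:
\begin{equation}\label{const}
\begin{aligned}
&m=\sqrt E\cot\theta,&&\tau=\frac1{2S}-\frac S{2E},&&
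\text{if $E$ is a band edge};\\
&m=0,&&\tau=\frac1{2S},&&\text{if $E=(\pi l)^2$}.
\end{aligned}
\end{equation}
Note that $0<\tau\le3/2$. Let $-a_1=-2.338\ldots$ be the largest zero of
the Airy function. A formula with a remainder inside $\fl{\,\cdot\,}$
stands for the corresponding two-sided inequality, with the remainder
uniform in $\omega$.

\subsection{Power-like potentials}
Let $\gamma>0$. For $\gamma>1$ and $m>0$ put $\nu=1/(2\gamma-2)$, let
$\zeta_1<\zeta_2<\dots$ be the positive zeros of the Bessel function
$J_\nu$, and set
\[
x_j(g)=\bigl(2\nu\zeta_j^{-1}\sqrt{g/m}\,\bigr)^{2\nu}.
\]
Define
\[
K(g)=\begin{cases}
r-a_1\Bigl(\dfrac{mr}{2\gamma d}\Bigr)^{1/3}-1-\tau,\quad
r=(g/d)^{1/(2\gamma)},& d>0;\\[3mm]
x_1(g)-1-\tau,& d=0,\ m>0,\ \gamma>1.
\end{cases}
\]

\begin{thm}\label{power}
Let $q\ge0$ be a bounded measurable function on $\G$ such that
\begin{equation}\label{psi}
q(x)=(1+|x|)^{-2\gamma}\bigl(\Psi(\omega)+o(|x|^{-1})\bigr),\qquad
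x\in\omega,\ |x|\to\infty,
\end{equation}
uniformly in $\omega\in\partial\G$, with $\Psi\not\equiv0$. Let
$\la\in\overline G$. In the cases where $K$ is defined,
\begin{equation}\label{main}
M(\la;\BA_{sgq})=(1+o(1))\int_{\partial\G}
b^{\fl{K(g\Psi(\omega))+o(1)}}\,d\omega,\qquad g\to\infty.
\end{equation}
In the other cases $M(\la;\BA_{sgq})=\infty$ for large $g$.
\end{thm}

\begin{rem}
(a) For $\Psi=1$ we get $M\sim b^{\fl{K(g)}}$ whenever $K(g)$ stays away
from the integers. Moreover, $\log_bM$ is always within $o(1)$ of an
integer, so no continuous function of $g$ is asymptotically equivalent to
$M$.

(b) The remainder in \eqref{psi} cannot be weakened to $O(|x|^{-1})$. By
Theorem \ref{sym} below, replacing $(1+|x|)^{-2\gamma}$ by
$(2+|x|)^{-2\gamma}$ decreases $K$ by one.

(c) For $\Psi=1$ and $d>0$ we have $\ln M\sim(g/d)^{1/(2\gamma)}\ln b$.
This is \cite[Theorem 9.4]{SS} when $E$ is a band edge. In the arXiv text
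of \cite{SS}, $d$ is measured to the band edge even when $(\pi l)^2$ lies in
between. In that case the distance to $(\pi l)^2$ has to be used instead.
\end{rem}

In the next statement the potential need not have a fixed sign. We write
$V_\pm=\max(\pm V,0)$.

\begin{cor}\label{N}
Let $G$ be bounded and let $\la_1<\la_2$ lie in $G$. Let a bounded real $V$
satisfy \eqref{psi} with a real $\Psi\not\equiv0$. Then, as $g\to\infty$,
\[
N(\la_1,\la_2;\BA_{gV})\sim M(\la_1;\BA_{gV_+})+M(\la_2;\BA_{-gV_-}).
\]
\end{cor}

\subsection{Potentials of subexponential decay}
Theorem \ref{power} will follow from two results in which the rate of decay
is not prescribed. The first concerns symmetric potentials and is uniform
in $g$ and $\la$.

\begin{cond}\label{Q}
$Q\in C^2[0,\infty)$ and $Q'<0\le Q''$. Moreover, $Q\to0$ and $Q''/Q'\to0$
at infinity.
\end{cond}

Examples are $(1+t)^{-a}$ and $(\ln(2+t))^{-a}$ with $a>0$, and
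$\exp(-(1+t)^a)$ with $0<a<1$. Let $z=z(g,d)\in[0,\infty]$ be the infimum of
those $a\ge0$ for which
\begin{equation}\label{z}
\int\bigl(m|u'|^2+(d-gQ)|u|^2\bigr)dt\ge0\quad
\text{for all }u\in C_0^\infty(a,\infty).
\end{equation}
Suppose that $d,z>0$. If $m>0$, then by Sturm's theory $z$ is the largest
zero of the decaying solution of $mu''+(gQ-d)u=0$. If $m=0$, then
$gQ(z)=d$. Put
\[
\epsilon=\frac2z+\sup_{t\ge z/2}\frac{Q''(t)}{|Q'(t)|},\qquad
h=\epsilon+(md\epsilon)^{1/3}.
\]
For bounded $d$ we have $h\to0$ as $z\to\infty$.

\begin{thm}\label{sym}
Let $Q$ satisfy Condition \ref{Q} and let $d_0>0$. There are $z_0,c>0$ such
that
\[
M(\la;\BA_{sgQ})=\bigl(1+O(e^{-c/h})\bigr)\,b^{\fl{z-\tau+O(h)}}
\]
uniformly over all $g>0$ and $\la\in\overline G$ with $d\le d_0$ and
$z_0\le z<\infty$. If $z=\infty$, then $M(\la;\BA_{sgQ})=\infty$.
\end{thm}

Here $g$ need not be large. Thus the theorem also describes the
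accumulation of eigenvalues at $E$ for a fixed coupling constant.

The second result assumes no symmetry, even asymptotically.

\begin{thm}\label{gen}
Let $L$ be a positive Lipschitz function on $\G$ with $L(x)\to\infty$ as
$|x|\to\infty$, and let $q(x)=\exp\bigl(-\int_o^xL(y)^{-1}dy\bigr)$. Let
$\la\in\overline G$, $\la\ne E$. For large $g$ let $x_\omega$ be the point
of the ray $\omega$ at which $gq=d$, and put
\[
K_\omega=|x_\omega|-a_1\bigl(mL(x_\omega)/d\bigr)^{1/3}-\tau,\qquad
h=\sup_\omega L(x_\omega)^{-1/3}.
\]
Then $h\to0$ as $g\to\infty$, and with some $c>0$
\[
M(\la;\BA_{sgq})=\bigl(1+O(e^{-c/h})\bigr)
\int_{\partial\G}b^{\fl{K_\omega+O(h)}}\,d\omega.
\]
\end{thm}

For example, $L'$ may be any measurable function with values in a compact
subset of $(0,\infty)$. Then $q$ can decay with different exponents along
different rays.

\subsection{The function $\widetilde M$ at a band edge}
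Theorems 5.5 and 5.8 of \cite{SS} require $\la$ to be ``2-admissible'',
which excludes the band edge $\la=E$ when $\gamma\le2$. The next theorem
covers this case.

\begin{thm}\label{tilde}
Let $E$ be a band edge. Let $q\ge0$ be bounded and symmetric, with
$q(t)=(1+t)^{-2\gamma}(1+o(1))$ as $t\to\infty$. If $\gamma\le1$, then
$\widetilde M(E;\BA_{sgq})=\infty$ for large $g$. Further, as $g\to\infty$,
\[
\widetilde M(E;\BA_{sgq})\sim\begin{cases}
\bigl(4\nu^2g/m\bigr)^{\nu}\sum_{j\ge1}\zeta_j^{-2\nu},&1<\gamma<2;\\[2mm]
\dfrac1{4\pi}\Bigl(\dfrac1{\sqrt m}+\dfrac{1-s}2\Bigr)g^{1/2}\ln g,&\gamma=2.
\end{cases}
\]
\end{thm}

For $1<\gamma<2$ the order $g^{1/(2\gamma-2)}$ exceeds the order
$g^{1/\gamma}$ found in \cite{SS} inside the gap.

\section{Individual counting functions. The case of a band edge}\label{s4}

In this section $E=\mu^2$ with $\mu=\pi l-s\theta$, and
$\la\in G\cup\{E\}$. The potential $V\ge0$ is symmetric, and all functions
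are real. Put $w=(V-d)/m$, so that $\la-sV=E-smw$.

\subsection{Reduction to a Jacobi matrix}
Let $G^*\supset G$ be the component of $\R\setminus\{(\pi j)^2:j\ge1\}$
containing $E$. Fix $\eta_0>0$ with $E\pm m\eta_0\in G^*$, and suppose that
$w\le\eta_0$ on $(k,\infty)$. Then $E-smw$ takes its values there in a
compact subinterval of $G^*$. Hence for $y=(y_n)_{n\ge k}\in\ell^2$ with
$y_k=0$, the problems
\[
-\varphi_n''=(E-smw(n+t))\varphi_n\ \text{ on }(0,1),\quad
\varphi_n(0)=y_n,\quad \varphi_n(1)=(-1)^lb^{-1/2}y_{n+1}
\]
are uniquely solvable, and $\|\varphi_n\|^2\asymp Y_n:=y_n^2+y_{n+1}^2$.
With $I=(b+1)/(2b)$ define
\[
D_n[y]=-\frac s{mI}\int_0^1\bigl(\varphi_n'^2-(E-smw(n+t))\varphi_n^2\bigr)dt
-S(y_n^2-y_{n+1}^2),
\]
and $\fj_k[y]=\sum_{n\ge k}D_n[y]$. The terms with $S$ cancel in this sum.

For $w=0$ we have $\varphi_n=y_n\phi_0+y_{n+1}\phi_1$, where
\[
\phi=\cos\mu t+sb^{-1/2}\sin\mu t,\qquad
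\phi_1=-sb^{-1/2}S^{-1}\sin\mu t,\qquad \phi_0=\phi-\phi_1.
\]
Since $mI=\mu/(S\sqrt b)$, the first term of $D_n$ then equals
$(1+S)y_n^2+(1-S)y_{n+1}^2-2y_ny_{n+1}$. So for $w=0$ we get
$D_n=(\nabla y_n)^2$, where $\nabla y_n=y_{n+1}-y_n$.

The function $\varphi_n$ is a stationary point of the integral in $D_n$ for
given boundary values. Therefore the derivative of $D_n$ with respect to
$w$ in a direction $\dot w$ is $-I^{-1}\int_0^1\dot w\varphi_n^2$. It
follows that $D_n$ decreases with $w$, and that
\begin{equation}\label{pos}
D_n[y]\ge c\eta Y_n\qquad\text{if $w\le-\eta$ on $(n,n+1)$},\quad
0<\eta\le\eta_0.
\end{equation}
It also follows that, if $|w|\le\eta_0$ on $(n,n+1)$,
\begin{equation}\label{exp}
D_n[y]=(\nabla y_n)^2-\frac1I\int_0^1w(n+t)(y_n\phi_0+y_{n+1}\phi_1)^2dt
+O\Bigl(Y_n\sup_{(n,n+1)}w^2\Bigr).
\end{equation}
The constants here depend only on $b$ and $E$. Direct integration gives
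\[
\int_0^1\phi^2=I,\quad
\int_0^1t\phi^2=\frac I2-\frac{IS}{2E}-\frac s{2\mu\sqrt b},\quad
\int_0^1\phi_1\phi=-\frac1{2bS}-\frac s{2\mu\sqrt b}.
\]
This is the source of the constant $\tau$ in \eqref{const}:
\begin{equation}\label{tau}
\int_0^1\bigl(t\phi_0+(t-1)\phi_1\bigr)\phi\,dt=I\tau.
\end{equation}

\begin{lem}\label{jac}
If $V>0$ and $w\le\eta_0$ on $(k,\infty)$, then $M_k=\ind\fj_k$.
\end{lem}

\begin{proof}
Let $d>0$, and let $\mathcal J(a)$ be the bounded operator of the form
$\fj_k$ for the potential $aV$, $0\le a\le1$. The function
$\varphi(n+t)=(-1)^{ln}b^{-n/2}\varphi_n(t)$ is continuous and solves
$-\varphi''+saV\varphi=\la\varphi$ between the integers. It lies in
$L^2(b^{\fl t}dt)$ exactly when $y\in\ell^2$. Integration by parts shows
that $\mathcal J(a)y=0$ is equivalent to the matching conditions
$b\varphi'(n+)=\varphi'(n-)$, $n>k$. Thus
$\dim\ker\mathcal J(a)=\dim\ker(A_{saV_k}-\la)$.

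The family $\mathcal J(a)$ is norm continuous and strictly decreasing,
$\mathcal J(a)-\mathcal J(0)$ is compact, and $\mathcal J(0)$ is positive
definite by \eqref{pos}. So the number of negative eigenvalues of
$\mathcal J(1)$ equals $\sum_{0<a<1}\dim\ker\mathcal J(a)$. The case $d=0$
follows because the forms decrease to their limit as $d\downarrow0$.
\end{proof}

\subsection{The effective equation}
We compare $\fj_k$ with a differential form whose potential $W$
approximates $w$.

\begin{cond}\label{W}
$C_0\ge1$, $0<h\le1$ and $z\ge1/h$. The function $W\in C^2[z-1/h,\infty)$ is
negative near infinity, and
\[
0<-W'\le C_0h^3,\qquad 0\le W''\le h|W'|.
\]
The decaying solution $u_0$ of $u''+Wu=0$ vanishes at $z$ and is positive on
$(z,\infty)$. Finally, $\la\in G$, the potential $V$ is positive and
non-increasing, and
\begin{equation}\label{wW}
|w-W|\le C_0(W^2+h|W'|)\quad\text{on }[z-1/h,\infty).
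\end{equation}
\end{cond}

We assume this for the rest of the section. Constants depend only on
$b,E,C_0$, unless indicated otherwise. Put $p=-u_0'/u_0$, so that
$p'=p^2+W$, and $\varrho=|W|+|W'|/h$. Since
$|\varrho'|\le2|W'|\le2h\varrho$, both $\varrho$ and $|W'|$ change by
bounded factors on intervals of length $1/h$. Introduce the forms
\begin{gather*}
\fh[u]=\int(u'^2-Wu^2),\qquad \fw[u]=\int|W'|u^2,\\
\fe[u]=\int(\varrho u'^2+\varrho^2u^2)+h\,\fw[u].
\end{gather*}
The form $\fe$ will collect all the errors, while $\fw$ measures the change
of $\fh$ under a translation. The next lemma shows that a translation by
$O(h)$ compensates for the errors.

\begin{lem}\label{key}
We have $W(z)>0$ and $W\le Ch^2$. If $u\in H^1_0(z,\infty)$ has compact
support, or if $u$ and $u'$ decay exponentially, then
\[
\fh[u]=\int(u'+pu)^2,\qquad
\fe[u]\le C\int\varrho\,(u'+pu)^2+Ch\,\fw[u].
\]
\end{lem}

\begin{proof}
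First we show that
\begin{equation}\label{p}
|p(t)|\le C\bigl(h+W_-(t)^{1/2}\bigr),\qquad t\ge z+1/h.
\end{equation}
Put $\kappa^2=W_-(t)+C_0h^2$. Within distance $1/h$ of $t$ we have
$p'\ge p^2-\kappa^2$. If $|p(t)|>2\kappa$, then $p'\ge3p^2/4$ to the right
of $t$ (for $p(t)>0$) or to the left (for $p(t)<0$). So $p$ blows up within
distance $4/(3|p(t)|)<1/h$, which contradicts $u_0>0$.

For a locally Lipschitz weight $\sigma$ with $\sigma'$ bounded, integration
by parts gives the weighted ground state representation
\begin{equation}\label{gs}
\int\sigma(u'^2+W_-u^2)=\int\sigma(u'+pu)^2+\int(\sigma'p+\sigma W_+)u^2.
\end{equation}
The boundary term at $z$ vanishes since $p=O((t-z)^{-1})$ and
$u^2=o(t-z)$. With $\sigma=1$ we get the formula for $\fh$, so that
$\fh\ge0$ on $(z,\infty)$.

If $t\ge z$ and $W(t)>0$, convexity gives $W\ge W(t)/2$ on the interval of
length $W(t)/(2|W'(t)|)$ starting at $t$. Testing $\fh\ge0$ with a sine on
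this interval, we obtain
\begin{equation}\label{Wplus}
W_+\le C|W'|^{2/3}\le Ch^2\quad\text{on }[z,\infty).
\end{equation}
The bound $W\le Ch^2$ extends to $[z-1/h,z]$ because $|W'|\le C_0h^3$. Also
$W(z)>0$, since otherwise $u_0$ would be convex on $(z,\infty)$ and could
not decay.

Now take $\sigma(t)=\varrho(\max(t,z+1/h))$, which is comparable to
$\varrho$. By \eqref{Wplus}, $\sigma W_+\le Ch|W'|$. For $t<z+1/h$ we have
$\sigma'=0$. For larger $t$, \eqref{p} gives
\[
|\sigma'p|\le C|W'|\bigl(h+W_-^{1/2}\bigr)
\le\frac{|W'|}{2h}W_-+Ch|W'|\le\frac12\sigma W_-+Ch|W'|.
\]
Insert these bounds in \eqref{gs} and use
$\varrho^2\le2\varrho W_-+Ch|W'|$.
\end{proof}

Let $\eta>0$ be small, and let $h$ be small in terms of $\eta$. By
\eqref{wW} and the monotonicity of $w$,
\begin{equation}\label{zones}
|w|\le\min(\eta_0,C\varrho)\ \text{ where }W\ge-4\eta,\qquad
w\le-\eta/4\ \text{ where }W\le-\eta/2.
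\end{equation}
In particular, Lemma \ref{jac} applies for $k\ge z-1/h$. Put $t_n=n+\tau$.

\begin{lem}\label{disc}
Let $|t_k-z|\le2$. Suppose that $u\in H_0^1(t_k,\infty)$ is of class $C^2$
on each $[t_n,t_{n+1}]$ and vanishes where $W<-3\eta$. Then for
$y_n=u(t_n)$
\[
\Bigl|\fj_k[y]-\sum(\nabla y_n)^2+\int Wu^2\Bigr|
\le C\fe[u]+2\int|Wuu''|,
\]
where $u''$ is taken piecewise and $C$ does not depend on $\eta$.
\end{lem}

\begin{proof}
In \eqref{exp} replace $w$ by $W$ using \eqref{wW}, and write
\[
(y_n\phi_0+y_{n+1}\phi_1)^2
=y_n^2\phi_0\phi+y_{n+1}^2\phi_1\phi-(\nabla y_n)^2\phi_0\phi_1.
\]
By Taylor's formula, \eqref{tau} and the bound on $W''$,
\[
\frac1I\int_0^1\bigl(W(n+t)\phi_0+W(n-1+t)\phi_1\bigr)\phi\,dt
=W(t_n)+O(h|W'(t_n)|).
\]
Hence $\fj_k[y]$ differs from $\sum(\nabla y_n)^2-\sum W(t_n)y_n^2$ by at
most
\[
C\sum\Bigl(\varrho(t_n)(\nabla y_n)^2+
\bigl(\varrho(t_n)^2+h|W'(t_n)|\bigr)Y_n\Bigr)\le C\fe[u].
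\]
Here we used $(\nabla y_n)^2\le\int_{t_n}^{t_{n+1}}u'^2$,
$Y_n\le C\int_{t_n}^{t_{n+1}}(u^2+u'^2)$, and $\varrho\le1$ near the support
of $u$. By the trapezoidal rule,
$|\sum W(t_n)y_n^2-\int Wu^2|\le\int|(Wu^2)''|$. Finally,
\[
(Wu^2)''=W''u^2+4W'uu'+2Wu'^2+2Wuu'',
\]
and $|W'uu'|\le h|W'|u^2+\varrho u'^2$.
\end{proof}

\subsection{The last non-zero term}

\begin{prop}\label{band}
There are $h_0,c_1,C_1>0$, depending only on $b,E,C_0$, such that under
Condition \ref{W} with $h\le h_0$ the following holds for some integer
$k_*$:
\begin{equation}\label{last}
\begin{gathered}
\fl{z-\tau-C_1h}\le k_*\le\fl{z-\tau+C_1h},\\
M_k=1\ \text{ for }z-c_1/h\le k\le k_*,\qquad M_k=0\ \text{ for }k>k_*.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Since $V$ is non-increasing, so is the sequence $M_k$. Choose smooth
functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on
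$[-\eta,\infty)$ and $\chi_1=0$ on $(-\infty,-2\eta]$.

\emph{Step 1.} Let $k$ be the least integer with $\delta:=t_k-z\ge C_1h$. We
show that $\fj_k[y]\ge0$ for finitely supported $y$. Put
$y^{(i)}_n=\chi_i(W(t_n))y_n$ and apply the IMS localization formula
(cf.\ \cite[Ch.~3]{CFKS}). If $2\beta_n$ is the coefficient of $y_ny_{n+1}$
in $D_n$, it reads
\[
\fj_k[y]=\fj_k[y^{(1)}]+\fj_k[y^{(2)}]
+\sum_{n,i}\beta_ny_ny_{n+1}\bigl(\chi_i(W(t_{n+1}))-\chi_i(W(t_n))\bigr)^2.
\]
Only points with $-3\eta\le W\le-\eta/2$ enter the last sum, and $\beta_n$
is bounded there. So this sum is at most
$C_\eta h^6\sum_{W(t_n)\le-\eta/2}y_n^2$ in modulus. By \eqref{pos} and
\eqref{zones}, $\fj_k[y^{(2)}]\ge c\eta\|y^{(2)}\|^2$. Hence for small $h$
\[
\fj_k[y]\ge\fj_k[y^{(1)}]-\sum W(t_n)^2(y_n^{(1)})^2\ge\fh[u]-C\fe[u].
\]
Here $u$ is the piecewise linear function with $u(t_n)=y^{(1)}_n$, and we
used Lemma \ref{disc}.

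The translate $v=u(\cdot+\delta)$ vanishes at $z$ and satisfies
\[
\fh[u]\ge\fh[v]+\tfrac12\delta\,\fw[v],\qquad \fe[u]\le C\fe[v].
\]
On its support $\varrho\le4\eta$. Lemma \ref{key} therefore gives
\[
\fj_k[y]\ge(1-C\eta)\fh[v]+(\delta/2-Ch)\fw[v],
\]
with $C$ independent of $\eta$. Fix $\eta<1/C$ and take $C_1\ge2C$. Then
$M_k=0$.

\emph{Step 2.} Let $k$ be the greatest integer with
$\delta:=z-t_k\ge C_1h$. Put $\chi=\chi_1\circ W$, $v=\chi u_0$ on
$[z,\infty)$, and $X=\fw[u_0]>0$. By Lemma \ref{key}, $\fe[u_0]\le ChX$. We
have $|\chi'|+|\chi''|\le C|W'|$ and $v''=-Wv+2\chi'u_0'+\chi''u_0$.
Consequently
\begin{gather*}
\fh[v]=\int\chi'^2u_0^2\le Ch^3X,\qquad
\fe[v]+\int\varrho|vv''|\le C\fe[u_0]\le ChX,\\
X-\fw[v]\le\int_{W<-\eta}|W'|u_0^2\le Ch^3\fe[u_0]\le X/2.
\end{gather*}
Apply Lemma \ref{disc} to $u=v(\cdot+\delta)$. Since
$\sum(\nabla y_n)^2\le\int u'^2$, and $\fh[u]\le\fh[v]-\delta\,\fw[v]$ by
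convexity of $W$, we get $\fj_k[y]\le(Ch-\delta/2)X$. For large $C_1$ this
is negative, so $M_k\ge1$.

\emph{Step 3.} Let $k_*$ be the last $k$ with $M_k\ge1$. Steps 1 and 2 give
the first line of \eqref{last}. Let $z-c_1/h\le k\le k_*$. On $[k,k_*+1]$ we
have $|w|\le Ch^2$, so $D_n\ge(\nabla y_n)^2-Ch^2Y_n$ there. If
$y_k=y_{k_*+1}=0$ and $c_1$ is small, the discrete Poincar\'e inequality
gives $\sum_{n=k}^{k_*}D_n\ge0$. The remaining terms sum to
$\fj_{k_*+1}[y]\ge0$. Thus $\fj_k\ge0$ on a subspace of codimension one, and
$M_k\le1$.
\end{proof}

\section{Individual counting functions. The case of an eigenvalue}\label{s5}

Now let $E=(\pi l)^2$ and $\la\in G$. Here first order perturbation theory
suffices.

\begin{prop}\label{flat}
Let $V$ be positive and non-increasing, $0<\kappa\le h$ and $z\ge1/h$.
Suppose that $U=d/V-1$ satisfies, for $t\ge z-1/h$,
\begin{equation}\label{U}
U(t)\ge-C_0h(1+|t-z|),\qquad
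|U(t)-\kappa(t-z)|\le C_0\kappa h\,b^{|t-z|/4}.
\end{equation}
Then \eqref{last} holds for $h\le h_0$, with $h_0,c_1,C_1$ depending only on
$b,E,C_0$.
\end{prop}

\begin{proof}
Let $\psi$ be the normalized eigenfunction of $A_0$ at $E$, and let
$f_\perp$ denote the component of $f$ orthogonal to $\psi$. Let $\Delta$ be
the distance from $E$ to the rest of the spectrum, and
$\beta=\Delta/(\Delta+|G|)$. The operator $sd(\la-A_0)^{-1}$ equals $1$ on
$\psi$ and is at most $1-\beta$ on $\psi^\perp$. Multiplying \eqref{BS} by
$d$, we get $M_k=\ind F$ for a form $F$ with
\[
F[f]\ge(U_kf,f)+\beta\|f_\perp\|^2,\qquad F[\psi]=(U_k\psi,\psi).
\]
The function $U$ is non-decreasing, so $U_k\ge-\beta/2$ for $k\ge z-c_1/h$,
if $c_1$ and $h$ are small. Then $F\ge0$ on $\psi^\perp$, and $M_k\le1$.

The probability density $\psi^2b^{\fl t}$ is proportional to
$b^{-\fl t}\sin^2\pi lt$, so its mean is $1/2+1/(b-1)=\tau$. For
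$|k+\tau-z|\le2$, \eqref{U} gives
\[
F[\psi]=\kappa\bigl(k+\tau-z+O(h)\bigr),\qquad\|U_k\psi\|\le C\kappa.
\]
Moreover,
\[
F[\psi+f_\perp]\ge F[\psi]-2\|U_k\psi\|\,\|f_\perp\|+\tfrac\beta2\|f_\perp\|^2
\ge F[\psi]-C\kappa^2.
\]
So for these $k$ we have $M_k=1$ if $k+\tau-z\le-C_1h$, and $M_k=0$ if
$k+\tau-z\ge C_1h$. Monotonicity in $k$ completes the proof.
\end{proof}

\section{Asymptotics of $M$ and $N$: proof of Theorems \ref{power},
\ref{sym}, \ref{gen}}\label{s6}

We first sum the individual terms. Suppose that \eqref{last} holds with a
small $h$, put $n=\lceil z-c_1/h\rceil$, and assume that
$V(t)\le Cb^{n-t}$ for $t\le n$. For an edge $e$ of generation $n$, formula
\eqref{sum} on $T_e$ gives $M(V;T_e)=b^{k_*-n}$. There are $b^n$ such edges.
By Lemma \ref{dec},
\begin{equation}\label{summed}
M(V)=b^{k_*}+O(b^n)=\bigl(1+O(e^{-c/h})\bigr)b^{\fl{z-\tau+O(h)}}.
\end{equation}

\subsection{Proof of Theorem \ref{sym}}
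Let $V=gQ$, and suppose first that $\la\in G$. Note that $z-1/h\ge z/2$. On
$[z/2,\infty)$ we have $Q''\le\epsilon|Q'|$, and integration gives
$|Q'|\le\epsilon Q$.

If $m>0$, take $W=w$. The first inequality in \eqref{Wplus} uses only
convexity and \eqref{z}. Hence
\[
|W'(z)|\le\epsilon\bigl(W(z)+d/m\bigr)\le C\epsilon|W'(z)|^{2/3}+\epsilon d/m,
\]
so that $|W'(z)|\le Ch^3$. Since $0\le W''\le h|W'|$, such a bound holds on
all of $[z-1/h,\infty)$. Thus Condition \ref{W} is satisfied.

If $m=0$, then $U=Q(z)/Q-1$ and $\kappa:=U'(z)\le h$. Also $|U''|\le2hU'$
and $U(t)\ge-h|t-z|$. Taylor's formula gives \eqref{U}.

In both cases $V(n)\le C$. As $Q'/Q\to0$, this implies $V(t)\le Cb^{n-t}$
for $t\le n$, and \eqref{summed} applies.

The constants do not depend on $d\le d_0$, so it remains to pass to the
limit at the ends of $G$. For $d>0$ and $z>0$, the function $z(g,d)$ is
continuous in $d$. Indeed, for $m>0$ the decaying solution depends
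continuously on $d$ and has only simple zeros, all lying where $gQ>d$. For
$m=0$ continuity is clear. Finally, $z(g,d)\uparrow z(g,0)$ as
$d\downarrow0$, because a function violating \eqref{z} for $d=0$ also
violates it for small $d$. This covers the case $z=\infty$ as well. \qed

\subsection{Proof of Theorem \ref{gen}}
Since $c\le L\le C(1+|x|)$, we have $q\to0$ at infinity and
$\inf_\omega|x_\omega|\to\infty$ as $g\to\infty$. Hence $h\to0$. We take
$\la\in G$. The estimates below are uniform for $d$ in compact subsets of
$(0,\infty)$, so the end of $G$ other than $E$ is obtained as a limit.

Put $\Lambda=a_1(m/d)^{1/3}+2$. On each ray stop at the first vertex $v$
with
\[
\ln(gq(v)/d)\le\Lambda L(v)^{-2/3}.
\]
The edges leaving these vertices form a section $\CC$, and
$\min|v|\to\infty$ as $g\to\infty$. We have $gq(v)\le2d$, and $1/L\le\ln b$
outside a bounded set. So Lemma \ref{dec} applies to $gq$ with $B=O(1)$.

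Fix $e\in\CC$ with initial vertex $v$. Write $L_v=L(v)$, $h_v=L_v^{-1/3}$,
and
\[
r=L_v\ln(gq(v)/d),\qquad z=r-a_1(mL_v/d)^{1/3}.
\]
The stopping condition fails at the vertex preceding $v$. Hence
$r=\Lambda/h_v+O(1)$ and $z=2/h_v+O(1)$. For $y\in T_e$ with
$t=|y|-|v|\le cL_v$, the Lipschitz property of $L$ gives
\begin{equation}\label{loc}
\ln\frac{gq(y)}d=-\frac{t-r}{L_v}+O\Bigl(\frac{t^2}{L_v^2}\Bigr)
=-\frac{t-r}{L_v}+O\Bigl(\frac{(t-r)^2}{L_v^2}+\frac{h_v}{L_v}\Bigr).
\end{equation}
So for each ray $\omega$ through $e$ we have $|x_\omega|=|v|+r+O(h_v)$ and
$L(x_\omega)=L_v+O(1/h_v)$. Therefore
\begin{equation}\label{Kom}
K_\omega=|v|+z-\tau+O(h_v),\qquad h_v\le2h.
\end{equation}

Let $V(t)$ be either the maximum or the minimum of $gq$ over
$\{y\in T_e:|y|=|v|+t\}$. Both functions are positive, decreasing and
bounded by $2d$, and both satisfy \eqref{loc}.

If $m>0$, put $W(t)=-d(t-r)/(mL_v)$. The decaying solution is
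$\Ai\bigl((d/(mL_v))^{1/3}(t-r)\bigr)$, and its largest zero is $z$. The
bound \eqref{wW}, with $h_v$ in place of $h$, follows from \eqref{loc} for
$t\le cL_v$. For larger $t$ it holds because $|w|\le C$ and $|W|\ge c$.

If $m=0$, then $z=r$, and we take $\kappa=1/L_v$. For $t\le cL_v$,
\eqref{loc} gives \eqref{U} with $h_v$ in place of $h$. For larger $t$,
\eqref{U} follows from $0\le U(t)\le b^{t/8}$, which is true once
$L\ge8/\ln b$ on $T_e$.

Thus \eqref{summed} applies to both choices of $V$. By monotonicity and
\eqref{Kom},
\[
M(gq;T_e)=\bigl(1+O(e^{-c/h})\bigr)
\int_{\omega\supset e}b^{\fl{K_\omega+O(h)}}\,d\omega.
\]
Now sum over $e\in\CC$. Each term is at least $cb^{1/(2h)}$, so the error
$O(\#\CC)$ from Lemma \ref{dec} is absorbed. \qed

\subsection{Proof of Theorem \ref{power}}
Let $Q=(1+t)^{-2\gamma}$ and $\Phi(g)=M(gQ)$. We first prove that
\begin{equation}\label{Phi}
\Phi(g)=(1+o(1))\,b^{\fl{K(g)+o(1)}}.
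\end{equation}
For $d>0$ this is Theorem \ref{gen} with $L=(1+|x|)/(2\gamma)$, which gives
the remainder $O(r^{-1/3})$ in the exponent.

Let $d=0$, $m>0$, $\gamma>1$. Up to a factor, the only solution of
$mu''+gQu=0$ with $u'\in L^2$ is
$\sqrt{1+t}\,J_\nu\bigl(2\nu\sqrt{g/m}\,(1+t)^{1-\gamma}\bigr)$. The form
$\int Qu^2$ is compact with respect to $\int u'^2$ on $H_0^1(a,\infty)$.
Counting the coupling constants below $g$ for which this solution vanishes
at $a$, we find that on $H^1_0(a,\infty)$
\begin{equation}\label{bessel}
\ind\int_a^\infty(mu'^2-gQu^2)=\#\{j:x_j(g)>1+a\}.
\end{equation}
Hence $z=x_1(g)-1$ for large $g$, and Theorem \ref{sym} gives \eqref{Phi}.

In the other cases $z=\infty$ for large $g$. This is clear for $m=0$, and
for $\gamma\le1$ it follows from the sharpness of Hardy's inequality. So
$\Phi(g)=\infty$. The function $\Psi$ is continuous by \eqref{psi}, so
$q\ge cQ$ on some $T_e$. Lemma \ref{dec} then gives $M(gq)=\infty$ for large
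$g$.

It remains to deduce \eqref{main} from \eqref{Phi}. Rescaling $g$, assume
that $\max\Psi=1$. Put $K=K(g)$ and $n=\fl{K/4}$. By \eqref{psi} there is
$\delta=o(1/K)$ such that
\[
(\Psi(\omega)-\delta)_+Q\le q\le(\Psi(\omega)+\delta)Q\quad\text{on }T_e
\]
for every edge $e$ of generation $n$ and every ray $\omega$ through $e$.
Apply Lemma \ref{dec}, with $B=O(g)$, to $gq$ and to these symmetric
bounds. This gives
\[
\int\Phi\bigl(g(\Psi-\delta)_+\bigr)d\omega-C\sqrt g\,b^n\le M(gq)
\le\int\Phi\bigl(g(\Psi+\delta)\bigr)d\omega+C\sqrt g\,b^n.
\]
The function $K(g)$ is asymptotic to a multiple of a positive power of $g$,
and $gK'(g)=O(K)$. Fix $\psi_0>0$ so small that $K(2\psi_0g)\le K/4$ for
large $g$. Where $\Psi\ge\psi_0$, we have
$K(g(\Psi\pm\delta))=K(g\Psi)+o(1)$, and \eqref{Phi} applies. Where
$\Psi<\psi_0$, the integrands above and in \eqref{main} are $O(b^{K/4})$.
By the continuity of $\Psi$, the integral in \eqref{main} is at least
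$cb^{K/2}$. So all the errors are negligible. \qed

\subsection{Proof of Corollary \ref{N}}
Put $\alpha=g^{1/(2\gamma)}$ and $M^\pm(\la)=M(\la;\BA_{\pm gV_\pm})$. By
Theorem \ref{power},
\begin{equation}\label{log}
\log_b(1+M^\pm(\la))=\alpha\,(\max\Psi_\pm/d)^{1/(2\gamma)}+o(\alpha),
\qquad\la\in G,
\end{equation}
where $d$ corresponds to the sign $\pm$. If $\Psi_\pm\equiv0$, this follows
by comparison with $V_\pm+\delta Q$, $\delta\downarrow0$.

Fix a small $\delta>0$ and decouple at the generation $\fl{\delta\alpha}$.
On each subtree $T_e$ we have $gQ\le\delta^{-2\gamma}$. So by \eqref{psi}
either $V$ has a fixed sign on $T_e$, or $\sup_{T_e}|gV|=o(1)$. In both
cases the counting functions of $T_e$ satisfy
\[
N(\la_1,\la_2)=M^+(\la_1)-M^+(\la_2-0)+M^-(\la_2)-M^-(\la_1+0).
\]
In the first case this holds because the eigenvalues are monotone in the
coupling constant, and in the second all the terms vanish. By Lemma
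\ref{dec} the identity holds on $\G$ up to $O(\sqrt g\,b^{\delta\alpha})$.
The subtracted terms do not exceed $M^\pm((\la_1+\la_2)/2)$. By
\eqref{log}, they and the error are $o(M^+(\la_1)+M^-(\la_2))$ if $\delta$
is small. \qed

\section{Asymptotics of $\widetilde M$ at a band edge:
proof of Theorem \ref{tilde}}\label{s7}

Let $Q=(1+t)^{-2\gamma}$ and $\alpha=g^{1/(2\gamma)}$. Fix
$\delta\in(0,1)$ and put $k_0=\lceil A\alpha\rceil$ with a large constant
$A=A(\delta)$. We split the sum $\widetilde M$ at $k_0$.

\emph{Step 1.} Let $k\ge k_0$. On $(k,\infty)$ we have
$0<w=gq/m\le CA^{-2\gamma}$. For $u\in H_0^1(k,\infty)$ put $y_n=u(n)$. Use
\eqref{exp}, the identity
$y_n\phi_0+y_{n+1}\phi_1=y_n\phi+\phi_1\nabla y_n$, and the bound
$|u-y_n|^2\le\int_n^{n+1}u'^2$ on $[n,n+1]$. For large $A$ and $g$ they give
\[
\Bigl|\fj_k[y]-\sum(\nabla y_n)^2+\frac gm\int Qu^2\Bigr|
\le\delta\int\Bigl(u'^2+\frac gmQu^2\Bigr).
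\]
Moreover $\sum(\nabla y_n)^2\le\int u'^2$, with equality for the piecewise
linear interpolant of $y$. By Lemma \ref{jac},
\[
\mathcal N_k(g_-)\le M_k\le\mathcal N_k(g_+),\qquad
g_\pm=g\,\frac{1\pm\delta}{1\mp\delta},
\]
where $\mathcal N_k(g)$ is the index in \eqref{bessel} with $a=k$.

For $\gamma\le1$ and $g_->m/4$ this index is infinite, which proves the
first assertion. Let $\gamma>1$. Since $\zeta_j\sim\pi j$, formula
\eqref{bessel} gives $\mathcal N_{k_0}(g_\pm)\asymp\alpha$ and
\[
\sum_{k\ge k_0}\mathcal N_k(g_\pm)
=\sum_{j\le\mathcal N_{k_0}(g_\pm)}x_j(g_\pm)+O(\alpha^2).
\]
For $1<\gamma<2$ we have $2\nu>1$ and $\alpha^2=o(g^\nu)$, so the right-hand
side is asymptotic to $(4\nu^2g_\pm/m)^\nu\sum_j\zeta_j^{-2\nu}$. For
$\gamma=2$ we have $x_j(g)=\sqrt{g/m}/(\pi j)$ and $\alpha=g^{1/4}$, so it
is asymptotic to $(4\pi)^{-1}\sqrt{g_\pm/m}\,\ln g$.

\emph{Step 2.} For $k<k_0$ impose Dirichlet conditions at
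$k+1,\dots,k_0$. As in Lemma \ref{dec}, this changes $M_k$ by at most $k_0$.
Since $M_{k_0}=O(\alpha)$,
\[
\sum_{k<k_0}M_k=\sum_{n<k_0}(n+1)\,M\bigl(gq;(n,n+1)\bigr)+O(\alpha^2).
\]
By \eqref{edge} this is $O(\alpha^2)$ if $s=1$ or $\gamma<2$. If $s=-1$ and
$\gamma=2$, it is asymptotic to
$\pi^{-1}\sqrt g\,\ln k_0\sim(4\pi)^{-1}\sqrt g\,\ln g$. Add the two parts
and let $\delta\to0$. \qed

\end{document}
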